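# Exact Imputation of Recovery Times for Partially Observed Epidemics on Dynamic Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the imputation of missing recovery times for a stochastic SIR epidemic on an adaptive contact network. The DARCI algorithm of Bu, Aiello, Xu and Volfovsky was proposed as an exact sampler for this task, but it does not draw from the required conditional distribution. We give a sampler that is exact on every network. When health reports are frequent enough, its expected number of proposals on model-generated data is linear in the population size. We then show that, under standard complexity assumptions, no sampler is efficient without such restrictions. Approximate imputation is NP-hard for worst-case data, at every reporting frequency and with maximum degree three. With infrequent reports, it is at least as hard as worst-case lattice problems, even when the network is static and the data are generated by the model.

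## 1 Introduction

Individual-level epidemic models relate each infection to the contacts that could have caused it. Mobile sensors can record these contacts almost continuously, but recoveries are usually known only through periodic surveys. Likelihood-based inference therefore relies on data augmentation, which alternates between imputing missing event times and updating parameters (O'Neill and Roberts, 1999; Fintzi et al., 2017).

Bu et al. (2019) developed this approach for an SIR process coupled to a link-Markovian network. Their main result on partial observations, Proposition 4.2, asserts that the DARCI algorithm samples the missing recovery times from their conditional distribution. Bu et al. (2021) adapt the sampler for stochastic EM. However, the conditional distribution depends on the infection and link rates, and DARCI uses neither. An example with two individuals shows that the assertion fails (Section 3.2). The question that DARCI addresses thus remains: can recovery times be imputed exactly and efficiently on an arbitrary dynamic network?

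We construct a sampler that is exact for every network and every feasible data set (Theorem 4.1). In a population of size $N$, it makes $O(N)$ proposals on average when reports are frequent relative to the event rate per individual (Theorem 4.2). If the network evolves independently of the disease, the condition is explicit and applies equally to sparse and dense networks. Under standard complexity assumptions, neither the averaging over data nor the restriction on report spacing can be removed by any polynomial-time algorithm (Theorems 5.1 and 5.2).

The closest work on exact conditional simulation is by Kendall and Connor (2026), who use coupling from the past to impute infection times from removals under homogeneous mixing. Asaduzzaman (2026) develops data-augmented MCMC for partially observed dynamic networks. Our sampler follows the partially recursive acceptance–rejection principle of Huber (2017); see also Anand and Jerrum (2022). Huber's running-time bound requires uniform control of rejection probabilities, which is unavailable here. We instead average over the data, an idea related to the planting method (Achlioptas and Coja-Oghlan, 2008).

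Worst-case hardness is known for other epidemic problems, including infection probabilities (Shapiro and Delgado-Eckert, 2010) and outbreak reconstruction from pooled tests (Mishra et al., 2026). The connection between conditional sampling and cryptography goes back to Impagliazzo and Luby (1989), and Gupta et al. (2024) use it for diffusion models. We know of no earlier average-case lower bound for imputation in the Markov SIR model.

Section 2 reviews our tools, and Section 3 derives the target distribution. Section 4 presents and analyzes the sampler. Section 5 gives the lower bounds, and Section 6 discusses what remains open. Two longer proofs are in the Supplementary Information.

## 2 Background

**Recursive rejection sampling.** To sample a few coordinates of a joint distribution, one can propose their values and test them against a draw of the other coordinates from a simpler distribution. The test often depends on only a few of those other coordinates. Huber's principle is to generate just these, by a recursive call.

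**Computational assumptions.** Minimum vertex cover is NP-hard on graphs of maximum degree three (Garey et al., 1976). The shortest independent vectors problem (SIVP) asks for $d$ linearly independent vectors in a $d$-dimensional lattice, the longest being as short as possible. Approximating it within a polynomial factor is widely assumed to be intractable. We use the following form of a theorem of Ajtai (1996) and Micciancio and Regev (2007); see Gentry et al. (2008, Proposition 5.7).

**Lattice reduction theorem.** *Let $n$, $b$ and a prime $P\ge bd$ be polynomially bounded in $d$. Suppose that a randomized polynomial-time algorithm, given a uniform $A_0\in\mathbb Z_P^{d\times n}$, finds with non-negligible probability a nonzero $z\in\mathbb Z^n$ with $A_0z\equiv0 \pmod P$ and $\|z\|_2\le b$. Then SIVP can be approximated within a polynomial factor on every lattice in randomized polynomial time.*

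## 3 The Adaptive Network Epidemic and Its Likelihood

### 3.1 The Generative Model

We use the model of Bu et al. (2019). Each $S$-$I$ link transmits at rate $\beta>0$, and each infectious individual recovers at rate $\gamma>0$. Susceptible and recovered individuals are both called healthy ($H$). According to its statuses, an unlinked pair connects at rate $\alpha_{HH},\alpha_{HI}$ or $\alpha_{II}$, and a linked pair disconnects at rate $\omega_{HH},\omega_{HI}$ or $\omega_{II}$. We write $\Theta$ for the eight rates.

Each of the two triples is assumed to be either positive or identically zero. Let $\bar\alpha$ and $\bar\omega$ be their maxima. Let $\rho$ be the largest ratio of two rates in the same triple, with $0/0=1$. When $\rho=1$ the process is **decoupled**: the network evolves independently of the disease. Static networks are a special case.

### 3.2 Complete Data Likelihood and the Conditional Distribution

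The data consist of the initial state, all infection and link events, and reports of everyone's status at fixed times. Consider consecutive report times $u<v$, and put $\Delta=v-u$.

Let $\mathcal P$ be the set of individuals infected in $(u,v]$, at times $i_p$. Let $\mathcal Q$ be the set of those who recover in $(u,v]$, at unknown times $\mathbf r=(r_q)_{q\in\mathcal Q}$. Anyone who is infectious during the interval is so on $(a_q,r_q]$, where $a_q$ is $u$ or $i_q$. We set $r_q=v$ for those still infectious at $v$.

For $p\in\mathcal P$, let $C_p$ be the set of **candidate infectors**: the neighbors $q$ of $p$ at time $i_p$ for which $a_q$ is defined and less than $i_p$. Put
$$Y_p(\mathbf r)=\#\{q\in C_p:r_q\ge i_p\}.$$
Let $s_q(t)$ be the number of susceptible neighbors of $q$, which is observed. Let $\lambda_{ij}(t;\mathbf r)$ be the rate, just before $t$, at which the pair $ij$ changes its link state. Define
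$$\ell_{ij}(\mathbf r)=\exp\Big(-\int_u^v\lambda_{ij}(t;\mathbf r)\,dt\Big)\prod_{t:\ ij\text{ changes at }t}\lambda_{ij}(t;\mathbf r).$$
This factor depends on $\mathbf r$ only through $r_i$ and $r_j$.

**Lemma 3.1.** *Given the state at $u$, the complete data on $(u,v]$ have density*
$$L(\mathbf r)=\gamma^{|\mathcal Q|}\prod_{p\in\mathcal P}\beta Y_p(\mathbf r)\ \prod_q\exp\Big(-\int_{a_q}^{r_q}[\gamma+\beta s_q(t)]\,dt\Big)\prod_{i<j}\ell_{ij}(\mathbf r). \tag{1}$$
*The observed data on the interval have density $Z=\int L(\mathbf r)\,d\mathbf r$. Given all observed data, recovery times in different intervals are independent, and $\mathbf r$ has density $L/Z$.*

*Proof.* The density of a Markov jump path is the product of the rates of its jumps and the exponential of minus its integrated total rate. Events are labelled by the individuals involved, so each contributes its individual rate. The number of $S$-$I$ links is the sum of $s_q$ over infectious $q$. This gives (1). The data determine the full state at every report time, so independence follows from the Markov property. ∎

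We call the data **feasible** if $Z>0$.

**DARCI is not exact.** Take two individuals joined by a static link. Suppose one is infectious at $u$ and recovered at $v$, while the other remains susceptible. By (1), the recovery time has density proportional to $e^{-(\gamma+\beta)r}$ on $(u,v]$. DARCI draws from the density proportional to $e^{-\gamma r}$. On many disjoint copies of this example, the total variation distance between the two laws tends to one.

## 4 Exact Inference with Partial Epidemic Observations

### 4.1 Method Overview

**Inference scheme.** Gamma priors are conjugate for (1), as in Bu et al. (2019). Alternating the conjugate update of $\Theta$ with a draw from $L/Z$ on each interval therefore gives a Gibbs sampler for the correct posterior. The same draw supplies the simulation step of stochastic EM.

**Idea of the sampler.** To impute $r_q$, we first suppose that $q$ stays infectious until $v$, and then propose an earlier recovery time. We reject the proposal if, under that supposition, $q$ would have caused an infection after the proposed time. Deciding this may require the recovery times of competing infectors, which we generate recursively. Further tests account for the link events.

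### 4.2 Data Augmentation via Recursive Rejection

An **assignment** $\eta$ gives values in $(a_q,v]$ to some members of $\mathcal Q$. The other members of $\mathcal Q$ are **free**. Let $Z(\eta)$ be the integral of $L$ over the free coordinates. If $Z(\eta)>0$, let $\pi_\eta=L/Z(\eta)$ be their conditional density.

Let $n_{qj}$ be the number of link events of the pair $qj$ in $(u,v]$. Let $o_{qj}(t)$ be the range (maximum minus minimum) of the termination rates if the pair is linked at $t$, and of the activation rates otherwise. Define
$$\theta_{qj}=n_{qj}\log\rho+\int_u^v o_{qj}(t)\,dt .$$
Any two values of $\log\ell_{qj}$ differ by at most $\theta_{qj}$. Also put
$$g_q(r)=\exp\Big(\int_r^v[\gamma+\beta s_q(t)]\,dt\Big),\qquad G_q=e^{\sum_j\theta_{qj}}\int_{a_q}^v g_q(r)\,dr,\qquad G_B=\prod_{q\in B}G_q .$$

For a nonempty set $B$ of free individuals, the procedure $\mathrm{Draw}(B,\eta)$ repeats the following **trial** with fresh randomness.

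1. **Proposal.** For each $q\in B$, independently draw $r_q^*$ from the piecewise exponential density proportional to $g_q$ on $(a_q,v]$. Let $\zeta$ be $\eta$ extended by $r_q=v$ for all $q\in B$.

2. **Checks.** Take each $q\in B$ in order of label. The *working value* of $j$ is $r_j^*$ if $j\in B$ precedes $q$. Otherwise it is the value given by $\zeta$ or by the data.

   (a) For each $p$ with $q\in C_p$ and $i_p>r_q^*$, in time order, put $C_p$ in uniformly random order. Pass if a non-free individual ahead of $q$ has working value at least $i_p$. Otherwise let $T$ be the set of free individuals ahead of $q$. If $T\neq\emptyset$, extend $\zeta$ by $\mathrm{Draw}(T,\zeta)$. Pass if and only if some member of $T$ receives a value at least $i_p$.

   (b) For each $j\ne q$, draw $U$ uniformly from $(0,1)$. Pass if $U\le e^{-2\theta_{qj}}$. Otherwise, if $j$ is free, extend $\zeta$ by $\mathrm{Draw}(\{j\},\zeta)$. Pass if and only if $U\le e^{-\theta_{qj}}R_{qj}$. Here $R_{qj}$ is the ratio of $\ell_{qj}$ at $r_q=r_q^*$ to $\ell_{qj}$ at $r_q=v$, with $j$ at its working value.

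3. **Decision.** At the first failed check, discard the trial. If all checks pass, return $(r_q^*)_{q\in B}$ and discard $\zeta$.

The **recursive sampler** starts with $\eta$ empty and, for each $q\in\mathcal Q$ in turn, extends $\eta$ by $\mathrm{Draw}(\{q\},\eta)$. Any recovery times that happen to be recorded can be placed in $\eta$ at the start.

**Theorem 4.1 (Exactness).** *For every $\Theta$, every network and all feasible data, the recursive sampler terminates almost surely, and its output has density $L/Z$.*

*Proof.* We show that, whenever $Z(\eta)>0$, $\mathrm{Draw}(B,\eta)$ terminates and returns the $B$-marginal of $\pi_\eta$. We use induction on the number of free individuals.

Let $\zeta_0$ be the assignment formed in Step 1. Raising recovery times to $v$ preserves positivity of $L$, so $Z(\zeta_0)>0$. Nested calls have fewer free individuals. By induction, a trial behaves as if $\mathbf r\sim\pi_{\zeta_0}$ were drawn in advance and its coordinates revealed on request. This $\mathbf r$ is independent of the trial's proposals, orderings and uniform variables.

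Fix $\mathbf r$ and the proposals. The checks are then independent. Let $Y_{qp}\ge1$ count the members of $C_p$, including $q$, whose working value is at least $i_p$. Check (a) passes exactly when $q$ is not first among them, which has probability $(Y_{qp}-1)/Y_{qp}$. This is the factor by which $Y_p$ changes when $r_q$ is lowered from $v$ to $r_q^*$. Check (b) passes with probability $e^{-\theta_{qj}}R_{qj}$, since that number lies in $[e^{-2\theta_{qj}},1]$.

Multiplying over $q\in B$, the ratios telescope. All checks pass with probability
$$\frac{L(\mathbf r_B^*,\mathbf r_{-B})}{L(\mathbf r)}\prod_{q\in B}\frac{e^{-\sum_j\theta_{qj}}}{g_q(r_q^*)} .$$
The numerator vanishes whenever $L(\mathbf r)=0$. Integrating over $\mathbf r$, the density of proposing and accepting $\mathbf r_B^*$ is therefore $Z(\eta\cup\mathbf r_B^*)/(G_BZ(\zeta_0))$. This is proportional to the required marginal, and
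$$\Pr(\text{a trial is accepted})=\frac{Z(\eta)}{G_B\,Z(\zeta_0)}>0. \tag{2}$$
This completes the induction. The theorem follows by the chain rule. ∎

### 4.3 Efficiency of the Sampler

Let $K$ be the total number of proposals $r_q^*$, over all levels of recursion. Apart from nested calls, each proposal and its checks take polynomially many operations on real numbers. On a static network of maximum degree $D$ they take $O(D^2)$, since Step 2(b) can be omitted. Expectations below are over both the sampler and data generated under the same $\Theta$.

**Theorem 4.2 (Linear expected cost).** *The following hold for arbitrary disease statuses at time $u$.*

*(a) In the decoupled model, condition on any network path whose degrees on $(u,v]$ are at most $D$. If*
$$\delta:=\gamma\,\frac{e^{(\gamma+\beta D)\Delta}-1}{\gamma+\beta D}\le\frac13,$$
*then $\mathbb EK\le4\delta N$. In particular, $(\gamma+\beta D)\Delta\le1/4$ suffices.*

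*(b) In the adaptive model, suppose the network at time $u$ is contained in a random graph with independent edges and expected degrees at most $D$, where $D\ge1$. Put $\Lambda=\gamma+(\beta+\bar\omega)D+\bar\alpha N$. For all $M,\varepsilon>0$ there is $c=c(\rho,M,\varepsilon)>0$ such that*
$$\Lambda\Delta\le M\quad\text{and}\quad\gamma\Delta\le cD^{-\varepsilon}\qquad\Longrightarrow\qquad\mathbb EK\le N .$$

In (b), the containing graph is understood to be generated by time $u$. The hypothesis covers any fixed network of maximum degree $D$. It also covers a process started from an Erdős–Rényi graph of mean degree $d\ge1$, with $D=d+\bar\alpha Nu$. For the rates $\beta=0.03$ and $\gamma=0.12$ of Bu et al. (2019), part (a) applies to daily reports whenever $D\le50$.

The proof uses the fact that the normalizing constants in (2) cancel along nested calls. The one constant left over is the density of the data, and it cancels on averaging.

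Fix a complete trajectory, and let $B,T$ be disjoint nonempty sets of individuals with $r_q=v$. Draw proposals and orderings for $B$ as in a trial, reading all other values from the trajectory. Let $A_{qp}$ be the set of individuals ahead of $q$ in check $(q,p)$ whose working value is at least $i_p$. Define
$$w_1(B,T)=\mathbb E\,\#\{(q,p):A_{qp}=T,\ \text{and }A_{qp'}\ne\emptyset\text{ at all earlier checks }(q,p')\}.$$
Let $w_2(B,T)=\sum_{q\in B}2\theta_{qj}$ if $T=\{j\}$, and $w_2(B,T)=0$ otherwise. Put $w=w_1+w_2$.

A **chain** is a sequence $\mathbf B=(B_0,\dots,B_m)$ of disjoint nonempty sets. We write $S$ for its union and give it the weight
$$W(\mathbf B)=|B_m|\,G_S\prod_{l=1}^m w(B_{l-1},B_l).$$
This weight depends only on the trajectory strictly before $v$. In particular, it does not depend on whether the members of $S$ are reported as recovered at $v$.

**Lemma 4.3.** *(i) For each $t\ge1$, $\sum_{|T|=t}w_1(B,T)\le|B|$.*

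*(ii) We have*
$$\mathbb EK\le\mathbb E\sum_{\mathbf B}\gamma^{|S|}W(\mathbf B), \tag{3}$$
*where the sum is over chains with $|B_0|=1$ whose members are all infectious at $v$.*

*Proof.* (i) Fix the proposals and $q\in B$. The sizes $|A_{qp}|$ are independent and uniform on $\{0,\dots,Y_{qp}-1\}$. The contribution of $q$ is thus at most
$$\sum_p\frac1{Y_{qp}}\prod_{p'\text{ earlier}}\Big(1-\frac1{Y_{qp'}}\Big)\le1 .$$

(ii) Fix the data, and let $K(B,\eta)$ be the expected number of proposals in $\mathrm{Draw}(B,\eta)$. We claim that
$$Z(\eta)K(B,\eta)\le\sum_{\mathbf B:\,B_0=B}\int L(\mathbf r)\,W(\mathbf B)\,d\mathbf r. \tag{4}$$
Here the chains consist of free individuals. In each integral $\mathbf r$ agrees with $\eta$ and equals $v$ on $S$, and the other free coordinates are integrated.

We again use induction on the number of free individuals. By (2) and Wald's identity,
$$Z(\eta)K(B,\eta)=G_BZ(\zeta_0)\Big(|B|+\mathbb E\sum_{\text{calls in one trial}}K(T,\zeta)\Big).$$
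The first term is the term $m=0$ of (4).

For the second, fix the trial's proposals, orderings and uniform variables. Fix also a check, a set $T$, and a set $V$ disjoint from $T$. Consider the event that the trial reveals exactly $V$ and then calls $T$ at this check. It depends only on $\mathbf r_V$, whose density is $Z(\zeta)/Z(\zeta_0)$. The corresponding contribution is therefore $G_B\int Z(\zeta)K(T,\zeta)\,d\mathbf r_V$, taken over that event.

Apply the induction hypothesis to $Z(\zeta)K(T,\zeta)$. Then sum over $V$ and the checks, and average over the fixed randomness. For each chain $(B,T,\dots)$ we obtain at most its integral in (4), with $w(B,T)$ replaced by the expected number of calls on $T$ in a trial that reads its answers from $\mathbf r$.

In that integral $\mathbf r$ equals $v$ on $T$. A call on $T$ in Step 2(a) then forces $A_{qp}=T$, and it requires the earlier checks to have passed. A call in Step 2(b) has probability at most $1-e^{-2\theta_{qj}}\le2\theta_{qj}$. The expected number of calls is thus at most $w(B,T)$, which proves (4).

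By Theorem 4.1, the assignment preceding a top-level call has density $Z(\eta)/Z$. Average $K(\{q\},\eta)$ over this assignment, and then over the data, whose density is $Z$. The factors $Z$ cancel, leaving the integral of (4) over $\eta$ and the data.

Finally, by (1), $L(\mathbf r)$ with $\mathbf r_S=v$ equals $\gamma^{|S|}$ times the density of the same trajectory with the members of $S$ still infectious at $v$. Summing over $q$ gives (3). ∎

*Proof of Theorem 4.2(a).* Here all $\theta_{qj}$ vanish. The link factors do not depend on the epidemic, so Lemma 4.3 holds conditionally on the network path. We have $w=w_1$ and $\gamma G_q\le\delta$.

Sum (3) over chains with a given $B_0$ and given sizes $|B_l|=t_l$. By Lemma 4.3(i), the result is at most $\delta\prod_{l=1}^m t_l\delta^{t_l}$. Since $\sum_{t\ge1}t\delta^t=\delta/(1-\delta)^2\le3/4$,
$$\mathbb EK\le N\delta\sum_{m\ge0}(3/4)^m=4\delta N.\qquad∎$$

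Part (b) is proved in Supplement S1.

## 5 Limits of Data Augmentation

One would like a polynomial-time sampler for all data and all report spacings. We show that even a weaker task is intractable.

A **status sampler** receives $\Theta$, the data on an interval and a time $t$, and returns a set of individuals. Its **error** is the total variation distance between its output and the law of the infectious set at $t$ under $L/Z$. It is an ordinary randomized algorithm that may read binary digits of the event times. Any sampler of recovery times gives a status sampler.

### 5.1 Worst-case Data

**Theorem 5.1.** *Fix any $\Theta$ and any rational $\Delta>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time status sampler has error at most $1/2$ on all feasible data. This holds even for data with maximum degree three and no link events.*

*Proof.* Let $\Gamma$ be a graph with $n$ vertices and maximum degree three. Form the contact network by placing a new individual in the middle of each edge. The original vertices are infectious at $u=0$ and recovered at $v=\Delta$. Put $\epsilon=2^{-n^3}\Delta$ and $t=v-2\epsilon$. The new individuals are infected at distinct rational times in $(t,v-\epsilon)$ and remain infectious at $v$.

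Let $X$ be the set of original vertices infectious at $t$. If $X$ is not a vertex cover, some $Y_p$ vanishes. Wherever $L>0$, formula (1) gives $|\log L|=O(n^2)$.

For a cover $X$, the corresponding region on which $L>0$ has volume between $\epsilon^{|X|}(\Delta/2)^{n-|X|}$ and $(2\epsilon)^{|X|}\Delta^{n-|X|}$. Hence the unnormalized probability of $X$ is $\epsilon^{|X|}e^{O(n^2)}$. The covers that are not minimum have total probability at most $2^ne^{O(n^2)}\epsilon=o(1)$. The sampler therefore finds a minimum cover with probability at least $1/2-o(1)$. ∎

Thus the average over data in Theorem 4.2 is necessary, however frequent the reports.

### 5.2 Data Generated by the Model

The data in Theorem 5.1 are atypical, so one might still hope for a sampler that is efficient on typical data at every report spacing. The next theorem rules this out.

**Theorem 5.2.** *Fix $\varepsilon>0$. Suppose a polynomial-time status sampler has mean error at most $1/2$ on model-generated data, for every static network, every initial state, and all rational $\beta,\gamma,\Delta$ with*
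$$(\gamma+\beta D)\Delta\le N^\varepsilon,$$
*where $D$ is the maximum degree. Then SIVP can be approximated within a polynomial factor on every lattice in randomized polynomial time.*

By Markov's inequality, the same conclusion follows from an exact sampler with polynomial expected running time. So the constant $1/4$ in Theorem 4.2(a) cannot be replaced by any positive power of $N$, even with another algorithm and any polynomial cost.

The proof, in Supplement S2, builds a network from a binary matrix $A$. For a certain set $X$ of infectious individuals, the infection times reveal $A\mathbf 1_X$ but do not identify $X$. An imputed set $X'$ then gives a short nonzero solution $\mathbf 1_X-\mathbf 1_{X'}$ of $Az=0$.

## 6 Discussion

Missing recovery times can be imputed exactly on every adaptive network, with linear expected cost in proposals when reports are frequent. The two lower bounds show that a guarantee of this kind must involve both the law of the data and the report spacing.

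Several questions remain. For static networks, we have not located the transition between constant and polynomially large $(\gamma+\beta D)\Delta$. For adaptive networks, we do not know whether the factor $D^{-\varepsilon}$ in Theorem 4.2(b) is needed. The explicit bound in part (a) does not reach weekly reports at the rates simulated by Bu et al. (2019). The sampler remains exact there, but we have not measured its speed.

Our cost bounds concern one imputation at the data-generating parameter, and they do not address the mixing time of the outer Gibbs chain. Missing infection times and missing link events would also require further work.

---

# Supplementary Information

## S1 Proof of Theorem 4.2(b)

Constants $C$ depend only on $\rho$ and $M$, and constants $C'$ may also depend on $\varepsilon$. Both may change from line to line.

**Independent bounds for the pairs.** Construct the process so that each pair $e$ can connect only when a Poisson clock of rate $\bar\alpha$ rings, and can disconnect only when a clock of rate $\bar\omega$ rings. Define the following variables.

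- $h_e$ indicates that $e$ belongs to the containing graph, and $p_e=\mathbb Eh_e$.
- $b_e$ indicates that the termination clock rings in $(u,v]$.
- $c_e$ counts the activation rings in $(u,v]$.
- $c'_e$ is an auxiliary independent Poisson variable of mean $\bar\alpha\Delta$.

Put
$$\chi^0_e=c_e+h_e(b_e+1/D),\qquad\chi_e=\chi_e^0+c'_e,\qquad\chi_q=\sum_j\chi_{qj}.$$
The $\chi_e$ are independent, and $\mathbb E\chi_q\le2M+1$.

Activations and terminations alternate, so $n_e\le2\chi_e^0$. A pair that is linked at some time in the interval has $D\chi_e^0\ge1$. Since $\Lambda\Delta\le M$, it follows that
$$\theta_e\le C\chi_e^0+\bar\alpha\Delta,\qquad G_q\le\Delta\,e^{C(1+\chi_q)}.$$

**Summing over chains.** Expand the products in (3). In each term, a given pair occurs in at most one factor coming from $w_2$, because the sets in a chain are disjoint. The mean of $\chi_e$ over $c'_e$ is $\chi_e^0+\bar\alpha\Delta$. We may therefore replace $2\theta_e$ by $C\chi_e$ in $w_2$ and retain an upper bound. After this replacement, Lemma 4.3(i) gives, for every $t$,
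$$\sum_{|T|=t}w(B,T)\le|B|+C\sum_{q\in B}\chi_q\le\prod_{q\in B}e^{C(1+\chi_q)}. \tag{5}$$

Let $\mathcal H$ be the graph of pairs with $\chi_e>0$. If $w(B,T)>0$, then either $T$ is a single $\mathcal H$-neighbor of $B$, or some individual $p$ is adjacent in $\mathcal H$ to a member of $B$ and to all of $T$. So a chain of positive weight with $B_0=\{q_0\}$ and $|S|=s$ lies in a subtree of $\mathcal H$ that contains $q_0$ and has at most $2s$ vertices.

There are at most $2^s$ sequences of set sizes, and $|B_m|\le s$. Dividing each factor $w$ by the right side of (5), we see that these chains contribute to (3) at most
$$(C\gamma\Delta)^s\,\mathbb EF_s,\qquad F_s=\max_{\mathcal T}\exp\Big(C\sum_{q\in\mathcal T}\chi_q\Big), \tag{6}$$
where the maximum is over such subtrees.

**Bounding the maximum.** Let $\nu=\lceil2/\varepsilon\rceil$. Each $\chi_e$ is the sum of a Poisson variable of mean at most $2M$ and an independent variable in $[0,2]$. Hence
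$$\mathbb Ee^{2C\nu\chi_e}\le e^{C'\mathbb E\chi_e},\qquad\mathbb E\big[e^{2C\nu\chi_e};\ \chi_e>0\big]\le C'(p_e+\bar\alpha\Delta).$$
By independence, any fixed tree $\mathcal T$ with at most $2s$ vertices satisfies
$$\mathbb E\Big[e^{C\nu\sum_{q\in\mathcal T}\chi_q};\ \mathcal T\subset\mathcal H\Big]\le(C')^s\prod_{e\in\mathcal T}(p_e+\bar\alpha\Delta).$$

There are at most $4^l$ rooted plane trees with $l$ edges. For each, the sum of the last product over embeddings rooted at $q_0$ is at most $(D+M)^l$. Bounding the maximum by the sum gives $\mathbb EF_s^\nu\le(C'D)^{2s}$. Jensen's inequality then gives $\mathbb EF_s\le(C'D^\varepsilon)^s$.

Thus (6) is at most $(C'\gamma\Delta D^\varepsilon)^s$, which is at most $2^{-s}$ when $c$ is small enough. Summing over $s\ge1$ and $q_0$ gives $\mathbb EK\le N$. ∎

## S2 Proof of Theorem 5.2

**The matrix.** Let $m=d^2$, $k=m^2$ and $n=k^{15}$, and take a prime $P\in[nd,2nd]$. Limits below are as $d\to\infty$, uniformly in the input matrix.

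Given $A_0\in\mathbb Z_P^{d\times n}$, replace each row by the rows of its binary digits. Add all-ones rows until there are $m$ rows; for large $d$, at least one is added. Complement every row that has fewer than $n/2$ ones. The resulting $A\in\{0,1\}^{m\times n}$ has at least $n/2$ ones in each row, and $Az=0$ implies $A_0z\equiv0\pmod P$.

By the lattice reduction theorem with $b=\sqrt n$, it suffices to find a nonzero $z\in\{0,\pm1\}^n$ with $Az=0$.

**The network.** Set $\gamma=1$, $\beta=n^{-3}$ and $\kappa=k^4$. The population consists of:

- $n$ *sources*, one for each column of $A$;
- $\kappa/\beta$ *testers* for each row $a$, each linked to the sources $q$ with $A_{aq}=1$;
- a set $J$ of $n$ individuals, each linked to all testers;
- a set $J'$ of $n^8$ individuals, each linked to all of $J$;
- an individual $g$ linked to all of $J'$, and an individual $o$ linked only to $g$.

The sources and $o$ are infectious at $u=0$, and everyone else is susceptible. Put
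$$\tau=k/n,\quad h=k^{-2},\quad t_0=\lceil\log(n/k)\rceil,\quad t_1=t_0+3h,\quad v=t_0+\lceil2\log k\rceil .$$

Let $E$ be the set of sources that recover by $\tau$, and let $X$ be the set still infectious at $t_1$. The recoveries in $E$ are masked by the many other infectious sources. The recoveries in $X$ will be masked by a later outbreak in $J$.

Generate the epidemic from independent $\mathrm{Exp}(1)$ infectious periods and, for each ordered linked pair, an $\mathrm{Exp}(\beta)$ transmission delay. Call an ordered pair *open* if its delay is shorter than the infectious period of its first member.

**Step 1: the trigger.** Let $\Omega$ be the event that $g$ is the first member of $J\cup J'\cup\{g\}$ to be infected, and that this happens in $(t_0,t_0+h]$. This event is determined by the data. It implies the event $\Omega_0$ that $(o,g)$ is open with delay in $(t_0,t_0+h]$. For large $d$,
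$$\Pr(\Omega_0)\ge\beta h\,e^{-(1+\beta)(t_0+h)}\ge n^{-5}.$$

The expected number of open paths from a source through a tester to $J$ is at most $m\kappa n^2\beta=o(1)$. These paths are independent of $\Omega_0$, and in their absence $\Omega_0$ implies $\Omega$. Hence $\Pr(\Omega\mid\Omega_0)\to1$. In Steps 2–4, "with high probability" may therefore be read conditionally on either event.

**Step 2: typical behavior.** Binomial concentration gives, with high probability,
$$k/4\le|E|,|X|\le2k .$$
The expected number of source recoveries in $(t_0-h,t_1]$ is $O(kh)$, and the expected number of sources infectious at $v$ is at most $1/k$. With high probability both numbers are zero.

With high probability $g$ has infectious period greater than $h$. Each member of $J'$ independently has delay from $g$ less than $h$ and infectious period greater than $h$, with probability at least $\beta h/2$. With high probability at least $n^4$ members do, and they are all infected by $t_0+2h$.

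A given member of $J$ has all its delays from these individuals greater than $h$ with probability at most $e^{-nh}$. So with high probability all of $J$ is infected in $(t_0,t_1]$. Each member of $J$ has infectious period greater than $v-t_0$ with probability at least $k^{-2}/e$. Consequently, with high probability at least $\sqrt n$ members of $J$ are infectious throughout $(t_1,v]$.

**Step 3: the data determine $A\mathbf 1_X$.** On $\Omega$, the testers behave up to $t_0$ as they would in the network of sources and testers alone. In that network, the expected number of testers ever infected is at most $m\kappa n$. With high probability it is at most $\kappa n^2$, which is a fraction $1/n$ of the testers of one row.

Condition on typical source recovery times and a typical history up to $t_0-h$. The number of row-$a$ testers infected in $(t_0-h,t_0]$ is then binomial, with mean
$$\kappa h\,(A\mathbf 1_X)_a\,(1+O(1/n))$$
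and variance at most $2\kappa hk$. Divide this number by $\kappa h$ and round. By Chebyshev's inequality, this recovers all of $A\mathbf 1_X$ except with probability $O(mk/(\kappa h))=o(1)$.

**Step 4: the data do not determine $X$.** Condition on $\Omega_0$, on the period and delay of $o$, and on source recovery times with $|E|,|X|\le2k$. A susceptible tester of row $a$ is infected at rate $\beta y_a(t)$, where $y_a$ counts its infectious neighbors.

Define $y'_a$ by omitting from this count the members of $E$ during $[0,\tau]$ and the members of $X$ during $(t_1,v]$. The *modified* process uses the rate $\beta y'_a$. The *intermediate* process uses $\beta y'_a$ when $y'_a\ge\sqrt n$, and $\beta y_a$ otherwise.

The relative entropy of two jump processes with rates $\lambda$ and $\lambda'$ is the expected integral, summed over transitions, of $\lambda\log(\lambda/\lambda')-\lambda+\lambda'$. This integrand is at most $(\lambda-\lambda')^2/\lambda'$. The relative entropy of the true process with respect to the intermediate one is therefore at most
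$$m\kappa v\,(2k)^2/\sqrt n=O\big(k^{-1}\log k\big).$$
By Pinsker's inequality, the two processes are within $o(1)$ in total variation.

On $[0,\tau]$ we have $y'_a\ge n/2-2k$. By Step 2, with high probability $y'_a\ge\sqrt n$ throughout $(t_1,v]$, under the true process and hence under the intermediate one. The intermediate and modified processes can be coupled to agree on this event. So passing to the modified process changes the joint law of $X$ and the data by $o(1)$.

In the modified process, the events of non-sources depend on the sources only through three things: the set $E\cup X$, the recovery times outside that set, and $A\mathbf 1_X$. The final report on the sources is, with high probability, that all have recovered.

Given $E\cup X$, the recovery times outside it, and $|X|$, exchangeability makes $X$ uniform over
$$\binom{|E|+|X|}{|X|}\ge2^{k/4}$$
sets, whenever the size bounds of Step 2 hold. The vector $A\mathbf 1_X$ takes at most $(2k+1)^m$ values. Any randomized guess of $X$ from the data is thus correct with probability at most
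$$(2k+1)^m2^{-k/4}+o(1)=o(1).$$

**Step 5: the reduction.** Given the data, draw $X'$ independently from the conditional law of $X$. Since $\Omega$ is determined by the data, the pairs $(\text{data},X)$ and $(\text{data},X')$ have the same law given $\Omega$. With high probability given $\Omega$, Step 3 yields $A\mathbf 1_{X'}=A\mathbf 1_X$ and Step 4 yields $X'\ne X$. So $z=\mathbf 1_X-\mathbf 1_{X'}$ is a solution with unconditional probability at least $n^{-5}/2$.

Take $n^6$ disjoint copies of the network. The copies are independent, also given the data, so an exact status sampler at time $t_1$ produces a solution in some copy with probability $1-o(1)$. Add isolated susceptible individuals until $(\gamma+\beta D)\Delta\le N^\varepsilon$. The population size remains polynomial in $d$.

The reduction simulates this epidemic, records $X$ in each copy, and passes the observed data to the assumed sampler. Polynomially many random bits reproduce all the digits that the sampler reads, up to an exponentially small error. Since the sampler has mean error at most $1/2$, a solution is found with probability at least $1/2-o(1)$. ∎
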